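\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
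\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{On truncated Euler systems and cyclotomic units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a unit of a real abelian field is cyclotomic whenever it is the initial term of an Euler system truncated at two auxiliary primes. This establishes a form of Coleman's conjecture at finite level. No prime is inverted, and the system is not required to have any terms in a cyclotomic $\Z_p$-extension. We deduce that Seo's filtration by higher special units stops at its second step, up to a group of exponent two, and so cannot in general recover the class group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a real abelian number field. An Euler system for $F$, in the original sense of Kolyvagin (see \cite{Ru90}), consists of units $u_n$ of the fields $F(\mu_n)$ that are linked by norm relations and congruences. Here $n$ runs over squarefree products of primes that split completely in $F$.

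If $n$ is allowed at most $d$ prime factors, one obtains the \textit{truncated Euler systems} of Seo \cite{Se08}. Their initial terms form a subgroup $\cS_d(F)$ of $\cO_F^\times$. For $d=1$ these are essentially the \textit{special units} that Rubin \cite{Ru87} introduced to axiomatise the method of Thaine \cite{Th}. The basic examples come from cyclotomic units, and in this article we consider the problem of whether there are any others.

This is the finite-level form of Coleman's conjecture on circular distributions, and was studied by Seo in \cite{Se01,Se08}. At a prime $p$ that does not divide $2[F:\Q]$, Kolyvagin's descent and the class number formula show that the initial term of an \textit{untruncated} system is cyclotomic. The descent uses one auxiliary prime for each generator of the relevant component of the class group. Accordingly, Seo conjectured that the successive quotients $\cS_d(F)/\cS_{d+1}(F)$ recover the class group at such $p$ (see \cite{Se08}, and \cite{Se09} for the elliptic analogue).

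The remaining primes $p$ have been treated for systems with many more terms. Following work of Burns and Seo \cite{BS}, the theory of Bullach, Burns, Daoud and Seo \cite{BBDS} led to a proof of Coleman's original conjecture. Sakamoto and Kurihara \cite{SK} have since classified the Euler systems of a wide class of $p$-adic representations. These results concern systems defined over a family of fields that contains a $\Z_p$-extension, and the proofs use Iwasawa theory for that extension. They therefore do not apply to the systems above, even without truncation.

We shall prove that \textit{every element of $\cS_2(F)$ is a cyclotomic unit}. This result is stated precisely as Theorem \ref{main}. It includes the prime $2$ and the primes dividing $[F:\Q]$, where, to our knowledge, it is new even for untruncated systems. It also shows that Seo's conjecture is false (see Corollary \ref{seo}). We do not decide what happens for $d=1$.

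The two auxiliary primes play different roles. In \S\ref{patch section} we let the first run through a sequence and patch the resulting unit groups, in the manner of Taylor and Wiles \cite{TW} (see Sweeting \cite{Sw} for the patching of Euler systems along an ultrafilter). This gives a module over an Iwasawa algebra, which takes the place of the missing $\Z_p$-extension.

In \S\ref{second section} we use the second prime to compare the patched system with the patched cyclotomic units at a height one prime of this algebra. The method is to make a Bockstein matrix generic by multiplying a Frobenius element by commutators. This device is not new: Xu \cite{Xu} uses it at the prime above an odd $p$ in the cyclotomic Iwasawa algebra, and attributes it to work of OpenAI and of Fan and Wan. We need it for the patched algebra, at primes of either residue characteristic and also for $p=2$, and so give a complete proof. The deepest result that we quote is the equivariant Tamagawa Number Conjecture for abelian fields, proved by Burns and Greither \cite{BG} and Flach \cite{Fl11}.

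Finally, in \S\ref{proof section}, we assemble the local statements by means of Anderson's resolution of the universal distribution and descend to $F$. At $p=2$ this leaves an obstruction in sign cohomology, which we remove by varying the first sequence of primes.

\section{Special units}

\subsection{Truncated Euler systems}

We set $\zeta_f:=e^{2\pi i/f}$ and write $\Fr_\ell$ for the arithmetic Frobenius at $\ell$.

\begin{definition}\label{es def}
Let $d$ be a natural number or $\infty$. Let $\cP$ consist of all but finitely many of the odd primes that split completely in $F$. An \textit{Euler system of depth $d$} for $F$ is a family of units $u_n$ of $F(\mu_n)$, indexed by the products $n$ of at most $d$ distinct primes in $\cP$, such that whenever $n\ell$ is an index and $\ell$ is prime one has
\begin{enumerate}[label=(\roman*)]
\item $\mathrm{N}_{F(\mu_{n\ell})/F(\mu_n)}(u_{n\ell})=u_n^{\Fr_\ell-1}$;
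\item $u_{n\ell}\equiv u_n$ modulo every prime above $\ell$.
\end{enumerate}
We write $\cS_d(F)$ for the group of initial terms $u_1$ of such systems, and set $\cS_0(F):=\cO_F^\times$.
\end{definition}

Let $m$ be the conductor of $F$. We write $V_m$ for the subgroup of $\Q(\mu_m)^\times$ generated by the roots of unity and the elements $1-\xi$ with $1\neq\xi\in\mu_m$. The group of \textit{cyclotomic units} of $F$ is
\[ C(F):=\cO_F^\times\cap V_m. \]
For $F=\Q(\mu_m)^+$ this is the classical group. In general it is often called Washington's group, and it can be larger than that of Sinnott.

\begin{example}\label{cyc example}
Suppose that $\prod_\xi(1-\xi)^{a_\xi}$ is a unit. Then the elements
\[ u_n:=\mathrm{N}_{\Q(\mu_{mn})/F(\mu_n)}\prod_\xi\Bigl(1-\xi\prod_{\ell\mid n}\zeta_\ell\Bigr)^{a_\xi} \]
form an Euler system of infinite depth. In particular, if $F=\Q(\mu_m)^+$, then $C(F)^2\subseteq\cS_\infty(F)$.
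\end{example}

\subsection{Statement of the main result}

\begin{theorem}\label{main}
For every real abelian field $F$ one has $\cS_2(F)\subseteq C(F)$. In particular, for $K=\Q(\mu_m)^+$ one has
\[ C(K)^2\subseteq\cS_\infty(K)\subseteq\cS_2(K)\subseteq C(K). \]
\end{theorem}

\begin{remark}
The proof uses the congruence in Definition \ref{es def}\,(ii) only for $n=1$. We do not determine the index of $\cS_2(K)$ in $C(K)$, which is a power of $2$.
\end{remark}

The theorem is trivial for $F=\Q$, and an Euler system for $F$ restricts to one for $\Q(\mu_m)^+$. We may therefore assume that $F$ is the field $K:=\Q(\mu_m)^+$, with $m\geq5$ and $m\not\equiv2 \pmod 4$. In the sequel we set $G:=\Gal(K/\Q)$ and fix an Euler system $(u_n)$ of depth two for $K$, with initial term $u$. We also fix a prime $p$, possibly equal to $2$. Unit groups are written additively once they have been tensored with $\Z_p$.

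\subsection{Galois cohomology}

Let $L$ be a real abelian field and set $R:=\Z_p[\Gal(L/\Q)]$. Let $\Sigma$ be a finite non-empty set of primes that contains those ramified in $L$. It need not contain $p$. Fix an odd prime $t\notin\Sigma\cup\{p\}$ and set $\delta:=1-t\Fr_t^{-1}\in R$.

We write $H^j_c(\Z[1/\Sigma],-)$ for \'etale cohomology with compact support, defined with ordinary cochains at the real place. For a $d\times(d+1)$ matrix $A$ we write $\Delta(A)$ for the column vector of its signed maximal minors, so that $A\Delta(A)=0$.

\begin{lemma}\label{complex}
There is a perfect complex of $R$-modules $C_\Sigma(L)$ with the properties listed below. For any $d$ that is at least the number of generators of $H^2(C_\Sigma(L))$, it is represented by a complex $R^{d+1}\xrightarrow{A}R^d$ in degrees one and two.
\begin{enumerate}[label=(\roman*)]
\item The module $\ker(A)$ is the $p$-completion of the group of $\Sigma$-units of $L$ that are congruent to $1$ modulo $t$. The module $\coker(A)$ is an extension of the group of degree zero $\Z_p$-divisors supported above $\Sigma$ by a quotient of the ray class group of $L$ modulo $t$.
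\item If $L'\subseteq L$ has group ring $R'$, then $C_\Sigma(L)\otimes^{\mathbb L}_RR'\cong C_\Sigma(L')$, and the induced map on $H^1$ is the norm.
\item For a prime $r\notin\Sigma\cup\{t\}$ there is an exact triangle
\[ C_\Sigma(L)\to C_{\Sigma\cup\{r\}}(L)\to\bigl[R\xrightarrow{1-\Fr_r^{-1}}R\bigr]\to \]
whose third term lies in degrees one and two. The first arrow induces the inclusion on $H^1$.
\item Let $W$ be a finite $R$-module, regarded as a Galois module, and write $A_W$ for the map $W^d\to W^{d+1}$, $x\mapsto xA$. There are maps
\[ H^1_c(\Z[1/\Sigma],W)/H^0(\mathbb R,W)\to\ker(A_W),\qquad H^2_c(\Z[1/\Sigma],W)\to\coker(A_W) \]
whose kernels and cokernels are killed by $\delta$. They are functorial in $W$, commute with connecting homomorphisms, and are compatible with (ii) and (iii).
\item If $\Sigma$ is the set of prime divisors of the conductor $f$ of $L$, then
\[ \delta\cdot\mathrm{N}_{\Q(\mu_f)/L}(1-\zeta_f)\in 2R^\times\cdot\Delta(A). \]
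\end{enumerate}
\end{lemma}

\begin{proof}
We use the Weil-\'etale complex $\mathrm{R}\Gamma_{c,T}$ of Burns, Kurihara and Sano \cite[\S2]{BKS} for $S=\Sigma\cup\{\infty\}$ and $T=\{t\}$. Let $\widetilde C$ be its $\Z_p$-linear dual, shifted so that the units lie in degree one. This complex is perfect, has Euler characteristic zero and is acyclic outside degrees one and two. Its $H^1$ is torsion-free, and its $H^2$ surjects onto the free $\Z_p$-module on the real places of $L$, which is isomorphic to $R$. We define $C_\Sigma(L)$ to be the fibre of $\widetilde C\to R[-2]$, so that $\widetilde C\cong C_\Sigma(L)\oplus R[-2]$.

The existence of $A$ and claims (i) and (iii) then follow from \cite[Prop.~2.4]{BKS}. The same result compares $\mathrm{R}\Gamma_{c,T}$ with \'etale cohomology with compact support. After $p$-completion the two differ by the dual of $\Z_p\otimes(\cO_L/t)^\times\cong R/\delta$, and the summand $R[-2]$ corresponds to $H^0(\mathbb R,-)$. Claims (ii) and (iv) follow because cohomology with compact support commutes with derived change of coefficients (cf.~\cite[Prop.~4.2]{Fl00}).

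By \cite{BG} and \cite{Fl11}, the zeta element of $L/\Q$ is a basis of the determinant of $\widetilde C$. By \cite[Thm.~5.14]{BKS}, the canonical projection to $\ker(A)$ sends it to the Stark element. Up to sign and Galois conjugation, the latter is $\frac12\delta\cdot\mathrm{N}_{\Q(\mu_f)/L}(1-\zeta_f)$. The same projection sends the standard basis of the determinant to $\pm\Delta(A)$, and this proves (v).
\end{proof}

We also recall the explicit form of global duality (see \cite[Ch.~I, \S4 and Ch.~II, \S3]{Mi}). Assume that $p\in\Sigma$ and write $G_\Sigma$ for the fundamental group of $\Z[1/\Sigma]$. Let $\bar O$ be a finite quotient of a discrete valuation ring of residue characteristic $p$, let $W$ be a finite $\bar O[G_\Sigma]$-module, and set $W^*:=\Hom_{\bar O}(W,\bar O(1))$. Then cup product gives a perfect pairing
\[ H^2_c(\Z[1/\Sigma],W)\times H^1(G_\Sigma,W^*)\to\bar O. \]
A class in the first group is given by a $2$-cocycle $z$ of $G_\Sigma$ and, for each $v\in\Sigma\cup\{\infty\}$, a $1$-cochain $w_v$ of the decomposition group $G_v$ with $dw_v=z|_{G_v}$. If $b$ is a $1$-cocycle with values in $W^*$ and $z\cup b=d\eta$, then, up to a universal sign, the pairing is
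\begin{equation}\label{pairing}
\sum_{v\in\Sigma\cup\{\infty\}}\inv_v(w_v\cup b-\eta).
\end{equation}

\section{Patched units}\label{patch section}

\subsection{The first auxiliary prime}\label{first prime}

Set $M:=4mp$. Fix distinct primes $t_0,t_1\equiv1\pmod M$ and set
\[ \Omega:=\Z_p\otimes\bigl(\cO_K[1/mt_0t_1]^\times/\{\pm1\}\bigr). \]
We consider homomorphisms $\phi\colon\Omega\to\Z_p$ of the following sort.

\begin{hypothesis}\label{phi hyp}\
\begin{enumerate}[label=(\roman*)]
\item The map $\phi$ is the Kummer character of an element of $\Gal(\overline\Q/\Q(\mu_{Mp^\infty}))$, with respect to the basis $(\zeta_{p^i})_i$ of $\Z_p(1)$.
\item One has $\phi(t_0)=0$, and $\phi(q)\neq0$ for every prime $q\mid mt_1$.
\item For every non-trivial character $\chi$ of $G$, the map $\phi$ is non-zero on the line $e_\chi(\overline\Q_p\otimes\cO_K^\times)$.
\end{enumerate}
\end{hypothesis}

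By Kummer theory the maps satisfying (i) form an open subgroup of $\Hom(\Omega,\Z_p)$. Conditions (ii) and (iii) concern independent subspaces of $\Q_p\otimes\Omega$ and are invariant under scaling. Such maps $\phi$ therefore exist, and the non-zero ratios $\phi(q)/\phi(q')$ for $q,q'\mid m$ can be prescribed freely. We fix $\phi$ and define a $G$-homomorphism
\[ \Phi\colon\Omega\to\Z_p[G],\qquad z\mapsto\sum_{\sigma\in G}\phi(\sigma z)\sigma^{-1}. \]
By (iii) it is injective on $\Z_p\otimes(\cO_K^\times/\{\pm1\})$.

For each $i\geq1$, Chebotarev's theorem gives a prime $\ell_i\in\cP\setminus\{t_0,t_1\}$ with $\ell_i\equiv1\pmod{Mp^i}$, and a prime $\mathfrak l_i$ of $\overline\Q$ above it, such that
\begin{equation}\label{residue}
z^{(\ell_i-1)/p^i}\equiv\zeta_{p^i}^{\phi(z)}\pmod{\mathfrak l_i}\qquad\text{for all }z\in\cO_K[1/mt_0t_1]^\times .
\end{equation}
Let $k_i$ be the subfield of $\Q(\mu_{\ell_i})$ of degree $p^i$. It is real, and we set $L_i:=Kk_i$.

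Let $\Gamma\cong\Z_p$ be a group with topological generator $\gamma$. We identify $\Gal(k_i/\Q)$ with $\Gamma/\Gamma^{p^i}$ by letting $\gamma$ act through $\zeta_{\ell_i}\mapsto\zeta_{\ell_i}^a$, where $a^{(\ell_i-1)/p^i}\equiv\zeta_{p^i}$ modulo $\mathfrak l_i$. By \eqref{residue}, the Frobenius of a prime $q\mid mt_0t_1$ in $k_i$ is then the image of
\[ \gamma_q:=\gamma^{\phi(q)}, \]
independently of $i$. We set
\[ T:=\gamma-1,\qquad\Lambda_0:=\Z_p[[T]],\qquad\Lambda:=\Lambda_0[G],\qquad R_i:=\Z_p[\Gal(L_i/\Q)]. \]

\subsection{The patched module}\label{patched module}

Fix a non-principal ultrafilter on the set of indices $i$. All limits are taken along it. Since $R_i/(p,T)^n=\Lambda/(p,T)^n$ for $i\geq n$, and this ring is finite, every sequence in $\prod_iR_i$ has a limit in $\Lambda$.

Let $\Sigma_i$ be the set of primes that ramify in $L_i$, and set
\[ U_i:=\Z_p\otimes\bigl(\cO_{L_i}[1/\Sigma_i]^\times/\{\pm1\}\bigr). \]

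\begin{definition}
A sequence $x=(x_i)$ in $\prod_iU_i$ is \textit{null} if $\lim f_i(x_i)=0$ for every choice of maps $f_i\in\Hom_{R_i}(U_i,R_i)$. We write $\cU$ for the quotient of $\prod_iU_i$ by the sequences $x$ such that $\lambda x$ is null for some non-zero $\lambda\in\Lambda_0$.
\end{definition}

By construction, $\cU$ is a $\Lambda$-module without $\Lambda_0$-torsion.

Let $t\in\{t_0,t_1\}$. The element $\delta$ of $R_i$ is the image of the non-zero element $\delta=1-t\gamma_t^{-1}$ of $\Lambda_0$. By Lemma \ref{complex}\,(ii) and Nakayama's Lemma, $H^2(C_{\Sigma_i}(L_i))$ needs no more generators than $H^2(C_{\Sigma_i}(K))$, and this number is bounded by Lemma \ref{complex}\,(i). We can therefore represent all the complexes $C_{\Sigma_i}(L_i)$ by matrices $A_i$ of one size $d\times(d+1)$. We set
\[ A:=\lim A_i\qquad\text{and}\qquad[x]:=\lim\,\delta x_i\in\ker(A)\subseteq\Lambda^{d+1}. \]
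This makes sense because $\delta$ maps $U_i$ into $\ker(A_i)$.

Write $\ord_i$ for the normalised valuation of $L_i$ given by $\mathfrak l_i$, and regard $G$ as $\Gal(L_i/k_i)$.

\begin{lemma}\label{embedding}\
\begin{enumerate}[label=(\roman*)]
\item For either choice of $t$, the map $x\mapsto[x]$ induces an injection $\cU\to\Lambda^{d+1}$.
\item The formula $\val(x):=\lim\sum_{\sigma\in G}\ord_i(\sigma x_i)\sigma^{-1}$ defines a homomorphism of $\Lambda$-modules $\val\colon\cU\to\Lambda/T=\Z_p[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates of $\delta x_i$ are $R_i$-linear in $x_i$. Hence, if $\lambda x$ is null with $\lambda\neq0$, then $\lambda[x]=0$ and so $[x]=0$. Conversely, $R_i^{d+1}/\ker(A_i)$ is $\Z_p$-free, so every $R_i$-linear map $\ker(A_i)\to R_i$ extends to $R_i^{d+1}$. Thus $[x]=0$ implies that $\delta x$ is null. This proves (i).

Taking $t=t_0$, we see that if $x$ vanishes in $\cU$, then $(1-t_0)x$ is null. For (ii) it is therefore enough to show that $\val$ kills null sequences. Since $L_i$ is real, an element of $L_i^\times$ with a power in $K$ has its square in $K$. Twice the normalised valuation of $K$ at $\mathfrak l_i$ therefore extends from the $\Sigma_i$-units of $K$ to a homomorphism $\nu_i\colon U_i\to\Z_p$. The map
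\[ f_i(y):=\sum_{\sigma\in\Gal(L_i/\Q)}\nu_i(\sigma y)\sigma^{-1} \]
is $R_i$-linear. As $L_i/K$ is totally ramified above $\ell_i$, the image of $f_i(y)$ in $\Z_p[G]$ is $2\sum_{\sigma\in G}\ord_i(\sigma y)\sigma^{-1}$. The claim follows.
\end{proof}

\begin{remark}\label{subfield}
Keeping the same primes $\ell_i$, we can replace $K$ by a subfield $K'$ in the definition of $\cU$ and in Lemma \ref{embedding}\,(i). Write $\cU'$ for the resulting module. An $R_i$-linear map $U_i\to R_i$ sends elements of $K'k_i$ into the ideal generated by the norm element of $\Gal(K/K')$, and this ideal is isomorphic to the group ring for $K'k_i$. A null sequence for $K'$ is therefore null for $K$, and inclusion induces a homomorphism $\cU'\to\cU$.
\end{remark}

\subsection{Patched Euler systems}

We write $\bu\in\cU$ for the class of the sequence $\mathrm N_{K(\mu_{\ell_i})/L_i}(u_{\ell_i})$. For $x\in\frac1m\Z/\Z$ we set $\xi_x:=\zeta_m^{mx}$ and write $c(x)\in\cU$ for the class of the sequence
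\[ \mathrm N_{\Q(\mu_{m\ell_i})/L_i}(1-\xi_x\zeta_{\ell_i})=\mathrm N_{K(\mu_{\ell_i})/L_i}\bigl((1-\xi_x\zeta_{\ell_i})(1-\xi_x^{-1}\zeta_{\ell_i})\bigr). \]
The group $G$ permutes these elements and fixes $c(0)$. Their $\Lambda_0$-span $\cC$ is thus a $\Lambda$-submodule of $\cU$. For a prime $q\mid m$ and $x\in\frac qm\Z/\Z$ one has
\begin{equation}\label{distribution}
\sum_{qy=x}c(y)=\gamma_q\,c(x).
\end{equation}
One also has $c(-x)=c(x)$ for all $x$. For $x\neq0$ we set $c_0(x):=(1-\xi_x)(1-\xi_x^{-1})$.

The next result is the only place where the congruences are used. The use of Hilbert's Theorem 90 goes back to Thaine \cite{Th}. We write $h_K$ for the class number of $K$.

\begin{lemma}\label{hilbert}
There are elements $y_u$ and $y_x$ of $\cU$, for $x\neq0$, such that
\[ Ty_u=h_K\bu,\quad\val(y_u)=h_K\Phi(u),\qquad Ty_x=h_Kc(x),\quad\val(y_x)=h_K\Phi(c_0(x)). \]
\end{lemma}

\begin{proof}
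Let $z$ be $u$ or $c_0(x)$. In either case the $i$-th term $\varepsilon_i$ of the given sequence is the norm to $L_i$ of a unit of $K(\mu_{\ell_i})$ that has norm $1$ to $K$ and is congruent to $z$ above $\ell_i$. By \eqref{residue} we have $\sigma\varepsilon_i\equiv\zeta_{p^i}^{\phi(\sigma z)}$ modulo $\mathfrak l_i$ for all $\sigma\in G$.

By Hilbert's Theorem 90 we can write $\varepsilon_i=w^{\gamma-1}$ with $w\in L_i^\times$. Away from $\ell_i$ the ideal $(w)$ comes from $K$. Hence $\varepsilon_i^{h_K}=y_i^{\gamma-1}$ for an $\ell_i$-unit $y_i$.

The element $\varpi_i:=\mathrm N_{\Q(\mu_{\ell_i})/k_i}(1-\zeta_{\ell_i})$ is a uniformiser at each prime of $L_i$ above $\ell_i$, and our normalisation of $\gamma$ gives $\varpi_i^{\gamma-1}\equiv\zeta_{p^i}$ modulo $\mathfrak l_i$. Since $\gamma$ acts trivially on the residue field, it follows that $y^{\gamma-1}\equiv\zeta_{p^i}^{\ord_i(y)}$ for all $y\in L_i^\times$. Thus $\ord_i(\sigma y_i)\equiv h_K\phi(\sigma z)$ modulo $p^i$, and $(y_i)$ has the required properties.
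\end{proof}

The minimal primes of $\Lambda$ are the kernels of the maps $\Lambda\to\Lambda_\chi:=\Z_p[\chi][[T]]$ given by the characters $\chi$ of $G$. By the \textit{$\chi$-component} of an element of $\cU$ we mean its image in the localisation at this prime.

\begin{lemma}\label{nonzero}
Let $\chi$ be a character of $G$ of conductor $f$.
\begin{enumerate}[label=(\roman*)]
\item If $\chi\neq1$, then $\chi(\val(y_{1/f}))\neq0$. If $\chi=1$, then $\chi(\val(c(0)))\neq0$.
\item The $\chi$-components of $c(1/f)$ and $c(1/m)$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\chi\neq1$, then the non-vanishing of Dirichlet $L$-functions at $s=1$ shows that $e_\chi c_0(1/f)$ spans $e_\chi(\overline\Q_p\otimes\cO_K^\times)$. The first claim then follows from Hypothesis \ref{phi hyp}\,(iii). The element $c(0)$ is the class of $(\varpi_i^2)$, so $\val(c(0))=2\sum_{\sigma\in G}\sigma$. This proves (i).

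Since $\cU$ has no $\Lambda_0$-torsion, (i) implies (ii) for $c(1/f)$. By the norm relations for cyclotomic numbers, the $\chi$-component of $c(1/m)$ is obtained from that of $c(1/f)$ by multiplying by a non-zero rational number, a group element, and $\prod_{q\mid m,\,q\nmid f}(1-\chi(q)^{-1}\gamma_q^{-1})$. This product is non-zero by Hypothesis \ref{phi hyp}\,(ii).
\end{proof}

\section{The second auxiliary prime}\label{second section}

\subsection{Statement of the local result}

In this section we fix a subfield $K'$ of $K$, of conductor $f$. The symbols $L_i$, $R_i$, $\Sigma_i$, $A_i$ and $A$ now refer to $K'$, as in Remark \ref{subfield}. We set $G':=\Gal(K'/\Q)$ and $\Lambda':=\Lambda_0[G']$. We write $\bu'$ and $c'$ for the classes in $\cU'$ of the sequences
\[ \mathrm N_{K(\mu_{\ell_i})/L_i}(u_{\ell_i})\qquad\text{and}\qquad\mathrm N_{\Q(\mu_{f\ell_i})/L_i}(1-\zeta_f\zeta_{\ell_i}). \]
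Let $\p$ be a height one prime of $\Lambda'$.

\begin{hypothesis}\label{p hyp}
One has $T\notin\p$, and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $p\in\p$ and $K'=K$;
\item $p\notin\p$ and the map $G'\to(\Lambda'/\p)^\times$ is injective.
\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{local}
Assume Hypothesis \ref{p hyp}. Then $2\bu'\in\Lambda'_\p\cdot c'$ in $\cU'_\p$.
\end{theorem}

We take $t=t_1$ in case (a) and $t=t_0$ in case (b), so that $\delta\notin\p$. Passing to the limit in Lemma \ref{complex}\,(v) gives
\begin{equation}\label{etnc}
[c']\in2\Lambda'^\times\cdot\Delta(A).
\end{equation}
In case (a) we have $c'=c(1/m)$. In case (b) the image of $c'$ in $\cU$ is a non-zero rational multiple of $\mathrm N_{K/K'}c(1/f)$, and the only minimal prime below $\p$ belongs to a character of conductor $f$. In both cases Lemmas \ref{embedding} and \ref{nonzero} combine with \eqref{etnc} to show that
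\begin{equation}\label{rank}
A\text{ has rank }d\text{ modulo each minimal prime contained in }\p.
\end{equation}

Let $O$ be the normalisation of $\Lambda'/\p$. It is a complete discrete valuation ring with finite residue field. We write $\pi$ for a uniformiser, $\kappa$ for the field of fractions, and $\psi\colon G'\times\Gamma\to O^\times$ for the tautological character. Let
\[ X\subseteq\kappa^d\qquad\text{and}\qquad Y\subseteq\kappa^{d+1} \]
be the left and right kernels of $A$ over $\kappa$. Their dimensions are $e$ and $e+1$ for some $e\geq0$.

\subsection{Generic deformations of a matrix}

The following lemma plays the role of \cite[Thm.~2.8]{Xu}.

\begin{lemma}\label{matrix}
Let $V$ be a discrete valuation ring with residue field $\kappa$, and let $B$ be an $n\times(n+1)$ matrix over $V$ of rank $n$. Let $X$ and $Y$ be its left and right kernels over $\kappa$. There is a non-zero polynomial function $P$ on the space of bilinear forms $X\times Y\to\kappa$ with the following property.

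If $\widetilde B=B+ZB_1+Z^2B_2+\cdots$ is a matrix over $V[[Z]]$ and the form $\beta(x,y):=xB_1y$ satisfies $P(\beta)\neq0$, then the ideal of maximal minors of $\widetilde B$ contains a power of the maximal ideal of $V[[Z]]$. Moreover, $P$ need not be changed if an identity block is added to $B$.
\end{lemma}

\begin{proof}
Put $B$ in Smith normal form. Clearing the rows and columns of its identity block changes the complementary block of $\widetilde B$ only by multiples of $Z^2$. We may thus assume that
\[ B=\bigl(\mathrm{diag}(\varpi^{n_1},\dots,\varpi^{n_e})\mid0\bigr), \]
where $\varpi$ is a uniformiser, $e\geq1$ and all $n_j\geq1$. The matrix of $\beta$ is then the reduction of $B_1$.

Suppose that the minors lie in a height one prime $\mathfrak q$. Then $Z\notin\mathfrak q$, since $B$ has rank $e$. Choose a valuation ring $V'$ dominating $V[[Z]]/\mathfrak q$, with valuation $v$. There is a row vector $x$ over $V'$ with $x\widetilde B=0$ and with non-zero reduction $\bar x$. The last column gives $(\bar x\beta)_{e+1}=0$. For $j\leq e$ we have $x_j\varpi^{n_j}+Z(xB_1)_j\in Z^2V'$, and therefore
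\[
\begin{cases}
\bar x_j=0&\text{if }v(\varpi^{n_j})<v(Z),\\
(\bar x\beta)_j=s\bar x_j&\text{if }v(\varpi^{n_j})=v(Z),\\
(\bar x\beta)_j=0&\text{if }v(\varpi^{n_j})>v(Z).
\end{cases}
\]
The scalar $s$ is independent of $j$, because all $n_j$ in the second case are equal.

Fix the partition of the indices into these three cases, and let $e'$ be the number of indices in the last two. The pair $(\bar x,s)$ then gives a point of $\mathbb P^{e'-1}\times\mathbb A^1$, which has dimension $e'$. Each such point imposes $e'+1$ affine conditions on $\beta$, and they are independent because they involve different columns. Hence $\beta$ lies in a proper closed subvariety that depends only on the partition. As there are finitely many partitions, the lemma follows.
\end{proof}

\subsection{Bockstein forms}

An \textit{auxiliary sequence} is a sequence of primes $\mathfrak r_i$ of $\overline\Q$ above primes $r_i\in\cP\setminus\{\ell_i,t\}$ such that $r_i\equiv1\pmod{Mp^i}$ and $\Fr_{r_i}$ acts on $L_i$ as $\gamma$. Given such a sequence, we define
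\[ \theta_i\colon\Gal(\Q(\mu_{r_i})/\Q)=(\Z/r_i)^\times\to\Z/p^i\quad\text{by}\quad a^{(r_i-1)/p^i}\equiv\zeta_{p^i}^{\theta_i(a)}\pmod{\mathfrak r_i}. \]
Let $\widetilde L_i$ be the compositum of $L_i$ and the real field cut out by $\theta_i$. We use $\theta_i$ to identify its group ring with $R_i[Z]/((1+Z)^{p^i}-1)$.

By Lemma \ref{complex}\,(iii), the complex $C_{\Sigma_i\cup\{r_i\}}(L_i)$ is represented by a matrix
\[ B_{(i)}=\begin{pmatrix}A_i&*\\0&1-\gamma^{-1}\end{pmatrix}. \]
By Lemma \ref{complex}\,(ii), we can represent $C_{\Sigma_i\cup\{r_i\}}(\widetilde L_i)$ by a matrix $\widetilde B_{(i)}$ that reduces to $B_{(i)}$ modulo $Z$. Indeed, over a product of local rings a homotopy equivalence between two-term complexes of free modules of the same ranks is homotopic to an isomorphism, and invertible matrices lift modulo $Z$. In the limit we obtain a matrix
\[ \widetilde B=B+ZB_1+\cdots\ \text{ over }\Lambda'[[Z]],\qquad B=\begin{pmatrix}A&*\\0&1-\gamma^{-1}\end{pmatrix}. \]

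Since $1-\gamma^{-1}\notin\p$, each $x\in X$ extends uniquely to a vector $\tilde x=(x,*)$ in the left kernel of $B$ over $\kappa$, and the right kernel is $Y\oplus0$. The \textit{Bockstein form} of the auxiliary sequence is
\[ \beta\colon X\times Y\to\kappa,\qquad\beta(x,y):=\tilde xB_1\binom y0. \]

\begin{proposition}\label{dense}
The Bockstein forms of auxiliary sequences are Zariski dense in the space of bilinear forms on $X\times Y$.
\end{proposition}

\begin{proof}
We may assume $e\geq1$. Let $n(i)$ be the largest $n\leq i$ such that $p^i\in\pi^nO$, the map $\Lambda'\to O/\pi^n$ factors through $R_i$, and $A_i$ and $A$ have the same image over $O/\pi^n$. Then $\lim n(i)=\infty$. We set $O_i:=O/\pi^{n(i)}$ and write $W_i$ for $O_i$ with Galois action through $\psi$. (This specialisation of a complex along a character that has finite order modulo $\pi^{n}$ is Soul\'e's twisting, in the form used in \cite[\S3.2]{BBS}.)

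We call a family of $O$-modules indexed by $i$ \textit{bounded} if it is killed by a power of $\pi$ that is independent of $i$. The modules $H^0(\Q_v,W_i)$ with $v\in\Sigma_i$ are bounded. For $v=\ell_i$ this holds because $\psi(\gamma)\neq1$. For $v\mid f$ it holds in case (b) because $\psi$ is non-trivial on inertia, and in case (a) because $\psi(\gamma_v)$ has infinite order.

Let $H_i$ be the absolute Galois group of $L_i(\mu_{Mp^\infty})$. Fix $g_i\in\Gal(\overline\Q/\Q)$ that acts as $\gamma$ on $L_i$ and trivially on $\mu_{Mp^\infty}$. It acts on $W_i$ by $\psi(\gamma)$ and on $W_i^*$ by $\psi(\gamma)^{-1}$. From now on we often omit the index $i$.

\medskip\noindent\textit{Step 1: cocycles.}
Choose bases $x_1,\dots,x_e$ of $X$ and $y_1,\dots,y_{e+1}$ of $Y$ with entries in $O$. We are free to multiply them by non-zero elements of $O$ that do not depend on $i$.

By Lemma \ref{complex}\,(iv) we may assume that $x_j$ modulo $\pi^{n(i)}$ is the image of a class in $H^1_c(\Z[1/\Sigma],W)$. This class is given by a cocycle $a_j$ unramified outside $\Sigma\cup\{\infty\}$, together with elements $\alpha_{j,v}\in W$ such that $a_j|_{G_v}=d\alpha_{j,v}$ for $v\in\Sigma\cup\{\infty\}$.

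The vector $y_k$ defines a functional on $H^2_c(\Z[1/\Sigma],W)$. This group is a quotient of $H^2_c(\Z[1/p\Sigma],W)$, since $H^2(\FF_p,W)=0$ when $p\notin\Sigma$. By duality the functional is therefore given by a cocycle $b_k$ of $G_{\Sigma\cup\{p\}}$ with values in $W^*$.

After scaling by $\psi(\gamma)^{\pm1}-1$ and subtracting coboundaries, we may assume that
\[ a_j(g)=0\qquad\text{and}\qquad b_k(g)=0. \]
By Lemma \ref{complex}\,(iv) and the boundedness of the modules $H^0(\Q_v,W)$, the maps
\begin{equation}\label{independent}
O_i^e\to H^1(\Q,W)\qquad\text{and}\qquad O_i^{e+1}\to H^1(\Q,W^*)
\end{equation}
defined by the $a_j$ and the $b_k$ have bounded kernels.

The class of $a_j\cup b_k$ in $H^2(G_{\Sigma\cup\{p\}},O_i(1))$ is locally trivial at $\Sigma\cup\{\infty\}$, and hence also at $p$ by reciprocity. Since $\Z[1/p\Sigma]$ has trivial class group, this class vanishes. We fix cochains $\epsilon_{jk}$ of $G_{\Sigma\cup\{p\}}$ with $d\epsilon_{jk}=a_j\cup b_k$, and use $\zeta_{p^i}$ to identify their values with elements of $O_i$.

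Write $a=(a_j)$, $b=(b_k)$ and $\epsilon=(\epsilon_{jk})$. The maps $a$ and $b$ are homomorphisms on $H$, so they vanish on $[H,H]$ and on $[H,H]g$. The equation for $d\epsilon$ shows that $\epsilon$ is a homomorphism on $[H,H]$, that $\epsilon(hg)=\epsilon(h)+\epsilon(g)$ for $h\in[H,H]$, and that
\begin{equation}\label{commutator}
\epsilon([h_1,h_2])=a(h_2)\otimes b(h_1)-a(h_1)\otimes b(h_2)\qquad(h_1,h_2\in H).
\end{equation}

\medskip\noindent\textit{Step 2: dependence on the Frobenius element.}
Let $h_i\in[H_i,H_i]$. Take a finite Galois extension of $\Q$ through which $a$, $b$ and $\epsilon$ factor, and which contains $L_i$, $\mu_{Mp^i}$ and $v^{1/p^i}$ for all $v\in\Sigma\cup\{p\}$. By Chebotarev's theorem there is an auxiliary sequence such that $\mathfrak r_i$ is unramified in this extension and has Frobenius $h_ig_i$. We claim that its Bockstein form has matrix
\begin{equation}\label{variation}
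\bigl(\beta(x_j,y_k)\bigr)_{j,k}=\beta_0\pm\lim\epsilon(h_i),
\end{equation}
where the matrix $\beta_0$ and the sign are independent of the $h_i$ and $\mathfrak r_i$.

The cocycles $a_j$ and $b_k$ vanish on the decomposition group $G_r$ of $\mathfrak r$. Setting $\alpha_{j,r}:=0$ therefore lifts our class to a class $\tilde a_j$ in $H^1_c(\Z[1/r\Sigma],W)$. Consider the extension
\[ 0\to W\to O_i[Z]/(Z^2)\to W\to0, \]
where the Galois action on the middle term is by $\psi\cdot(1+\theta Z)$. Its connecting map is cup product with $\theta$. On the complex given by $\widetilde B_{(i)}$, the connecting map is multiplication by the coefficient of $Z$. Lemma \ref{complex}\,(iv) thus shows that, up to a universal sign, $\beta(x_j,y_k)$ is the limit of the pairings of $\theta\cup\tilde a_j$ with $b_k$.

The class $\theta\cup\tilde a_j$ is represented by $z=\theta\cup a_j$ and $w_v=-\theta\cup\alpha_{j,v}$. If $p\notin\Sigma$, we lift it to $H^2_c(\Z[1/pr\Sigma],W)$ by choosing an unramified cochain $w_p$ with $dw_p=z|_{G_p}$. We make this choice so that it depends on $\theta$ only through $\theta|_{G_p}$. We can take $\eta=-\theta\cup\epsilon_{jk}$ in \eqref{pairing}, and so the pairing is
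\[ \inv_r(\theta\cup\epsilon_{jk})+\sum_{v\in\Sigma\cup\{p,\infty\}}\inv_v(w_v\cup b_k+\theta\cup\epsilon_{jk}). \]

The term at $v$ depends on $\mathfrak r$ only through $\theta|_{G_v}$. This restriction is trivial for $v=\infty$. For finite $v$ it is unramified, and its value on $\Fr_v$ is determined by the action of $hg$ on $v^{1/p^i}$. As $[H,H]$ acts trivially on these radicals, the sum over $v$ is independent of $h$ and $\mathfrak r$.

On $G_r$ the cochain $\epsilon_{jk}$ is an unramified homomorphism. By the definition of $\theta$ and the formula for the tame symbol, the term at $r$ is
\[ \pm\epsilon_{jk}(hg)=\pm\bigl(\epsilon_{jk}(h)+\epsilon_{jk}(g)\bigr). \]
This proves \eqref{variation}.

\medskip\noindent\textit{Step 3: the supply of commutators.}
Let $N_i\subseteq W^e\oplus(W^*)^{e+1}$ be the image of $H$ under $(a,b)$. It is a Galois-stable subgroup. We claim that there is a constant $s$ with
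\begin{equation}\label{large}
O\cdot N_i\supseteq\pi^s\bigl(W^e\oplus(W^*)^{e+1}\bigr)\qquad\text{for all }i.
\end{equation}

A linear combination of the $a_j$ that vanishes on $H$ is inflated from an abelian group containing the image of $g$. Its class is therefore killed by $\psi(\gamma)-1$. By \eqref{independent} the module of such combinations is bounded, and by duality over $O_i$ so is $W^e/(O\cdot a(H))$. The same argument applies to $b$.

It remains to separate the two summands. For this we need a Galois element that acts on $W$ and $W^*$ through two distinct elements of $O$ independent of $i$. In case (a) we can take $g$. In case (b) we can take an element that is trivial on $L_i$ and has cyclotomic character $1+M$. This proves \eqref{large}.

Let $O_0$ be the image of $\Z_p[\gamma+\gamma^{-1}]$ in $O$. It is infinite in both cases. The operator $g+g^{-1}$ acts on $W$ and $W^*$ by the same scalar, so $N_i$ is an $O_0$-module. By \eqref{commutator}, the group $E_i:=\epsilon([H,H])$ is then also an $O_0$-module. By \eqref{commutator} and \eqref{large}, its $O$-span contains $\pi^{2s}$ times every $e\times(e+1)$ matrix over $O_i$.

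Choose $e(e+1)$ elements $\epsilon_{i,\nu}$ of $E_i$ that generate $O\cdot E_i$. Their limits $\epsilon_\nu$ form a $\kappa$-basis of the space of $e\times(e+1)$ matrices. Given $\lambda_\nu\in O_0$, we can choose $h_i$ with $\epsilon(h_i)=\sum_\nu\lambda_\nu\epsilon_{i,\nu}$. By \eqref{variation}, every element of $\beta_0+\sum_\nu O_0\epsilon_\nu$ is thus the matrix of a Bockstein form. Since $O_0$ is infinite, this set is Zariski dense.
\end{proof}

\subsection{The proof of Theorem \ref{local}}

For each minimal prime below $\p$, with character $\chi$, the localisation $V_\chi$ of $\Lambda_\chi$ at $\p$ is a discrete valuation ring with residue field $\kappa$. By \eqref{rank}, Lemma \ref{matrix} attaches a polynomial $P_\chi$ to the matrix $A$ over $V_\chi$. Row operations over $\Lambda'_\p$ transform $B$ into $\mathrm{diag}(A,1)$ and $\tilde x$ into $(x,0)$. The same polynomial therefore serves for the matrix $B$ of every auxiliary sequence.

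By Proposition \ref{dense} we can choose an auxiliary sequence with $P_\chi(\beta)\neq0$ for all these $\chi$. Let $\widetilde\Lambda$ be the localisation of $\Lambda'[[Z]]$ at $(\p,Z)$, and let $I\subseteq\widetilde\Lambda$ be the ideal of maximal minors of $\widetilde B$. The quotients of $\widetilde\Lambda$ by its minimal primes have the same completions as the rings $V_\chi[[Z]]$. Hence $I$ contains a power of the maximal ideal. Since $\widetilde\Lambda$ is Cohen--Macaulay of dimension two, every homomorphism $I\to\widetilde\Lambda$ is multiplication by an element of $\widetilde\Lambda$.

Set $\Delta:=\Delta(\widetilde B)$. If $\widetilde By=0$, then Cramer's rule gives $y_j\Delta_k=y_k\Delta_j$ for all $j$ and $k$. As $I$ contains a non-zero divisor, the rule $\Delta_j\mapsto y_j$ defines a homomorphism $I\to\widetilde\Lambda$. It follows that the kernel of $\widetilde B$ over $\widetilde\Lambda$ is $\widetilde\Lambda\cdot\Delta$.

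Now consider the norm of $u_{\ell_ir_i}$ to $\widetilde L_i$. After multiplication by $\delta$ it lies in $\ker(\widetilde B_{(i)})$, and in the limit we obtain a vector $y$ with $\widetilde By=0$. By Definition \ref{es def}\,(i) and Lemma \ref{complex}\,(ii) and (iii), the reduction of $y$ modulo $Z$ is $(T[\bu'],0)$. The reduction of $\Delta$ is $\pm(1-\gamma^{-1})(\Delta(A),0)$. Since $T\notin\p$, we conclude that
\[ [\bu']\in\Lambda'_\p\cdot\Delta(A). \]
Theorem \ref{local} now follows from \eqref{etnc} and Lemma \ref{embedding}\,(i). \qed

\section{The proof of Theorem \ref{main}}\label{proof section}

We return to the notation of \S\ref{patch section}.

\subsection{Height one primes}

\begin{proposition}\label{all primes}
For every height one prime $\p$ of $\Lambda$ one has $2\bu\in\cC_\p$.
\end{proposition}

\begin{proof}
If $p\in\p$, then $T\notin\p$ and the claim is case (a) of Theorem \ref{local}.

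Suppose that $p\notin\p$. Let $\chi$ be the character $G\to(\Lambda/\p)^\times$, let $K'$ be the field that it cuts out, and let $f$ be its conductor. The norm element of $\Gal(K/K')$ is a unit of the discrete valuation ring $\Lambda_\p$. If $T\notin\p$, then case (b) of Theorem \ref{local} and Remark \ref{subfield} give $\bu\in\Lambda_\p\,c(1/f)$.

Every character $\chi$ arises from such a prime. In particular, the $\chi$-components of $\bu$ and $c(1/f)$ are always proportional.

Suppose finally that $T\in\p$. Then $T$ is a uniformiser of $\Lambda_\p$, and $\cU_\p$ is torsion-free. An element $y$ with $\chi(\val(y))\neq0$ is not divisible by $T$ in $\cU_\p$, so every element proportional to it lies in $\Lambda_\p y$. By Lemma \ref{nonzero}\,(i) this gives $\bu\in\Lambda_\p\,c(0)$ if $\chi=1$, and $y_u\in\Lambda_\p\,y_{1/f}$ if $\chi\neq1$. In the latter case we multiply by $T/h_K$ to obtain $\bu\in\Lambda_\p\,c(1/f)$.
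\end{proof}

\subsection{Anderson's resolution}

Let $\cL$ be the free $\Lambda_0$-module on symbols $[x,n]$, where $n$ is a squarefree divisor of $m$ and $x\in\frac nm\Z/\Z$. If $n=q_1\cdots q_k$ with $q_1<\dots<q_k$, we place $[x,n]$ in homological degree $k$ and set
\[ \partial[x,n]:=\sum_{j=1}^k(-1)^{j-1}\Bigl(\gamma_{q_j}[x,n/q_j]-\sum_{q_jy=x}[y,n/q_j]\Bigr). \]
This makes $\cL$ a complex, with an involution $J[x,n]:=[-x,n]$. We set $\cD:=H_0(\cL)$ and $D:=\cD/T\cD$, and write $\langle x\rangle$ for the class of $[x,1]$ in either module. A superscript $+$ denotes $J$-invariants.

The complex $\cL/T\cL$ is the $p$-completion of Anderson's resolution of Kubert's universal ordinary distribution of level $m$ (see \cite{An} and Anderson's appendix to \cite{Ou}). It is therefore exact in positive degrees, the module $D$ is $\Z_p$-free, and $\Q_p\otimes D$ is the regular representation of $(\Z/m)^\times$.

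By Nakayama's Lemma, $\cL$ is then exact in positive degrees and $\cD$ is $\Lambda_0$-free of rank $2|G|$. The trace of $J$ on $\cD$ is an integer that vanishes modulo $T$, so $\cD^+$ has rank $|G|$. Being the kernel of an endomorphism of a free module, $\cD^+$ is reflexive.

By \eqref{distribution}, the rule $\langle x\rangle\mapsto c(x)$ defines a surjection $c\colon\cD\to\cC$ with $cJ=c$.

\begin{lemma}\label{w}
There is an element $w$ of $\cD^+$ with $c(w)=4\bu$.
\end{lemma}

\begin{proof}
We have $c(\cD^+)\supseteq c((1+J)\cD)=2\cC$. By Lemma \ref{nonzero}\,(ii), the $\Lambda_0$-rank of $\cC$ is at least $|G|$. Hence $c$ is injective on $\cD^+$, and $c(\cD^+)$ is reflexive. By Proposition \ref{all primes}, the element $4\bu$ lies in the localisation of $c(\cD^+)$ at every height one prime of $\Lambda_0$. It therefore lies in $c(\cD^+)$.
\end{proof}

\subsection{Descent}

Let $\Omega_m$ be the quotient of $\Z[\mu_m,1/m]^\times$ by its torsion subgroup. Let $\overline\Omega$ be the quotient of $\Q_p\otimes\Omega_m$ by its Galois invariants. The rules $\langle0\rangle\mapsto0$ and $\langle x\rangle\mapsto c_0(x)$ for $x\neq0$ define a homomorphism $c_0\colon D\to\overline\Omega$ with $c_0J=c_0$. We write $\bar w\in D^+$ for the image of $w$.

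\begin{lemma}\label{descent}
One has $c_0(\bar w)=4u$ in $\overline\Omega$. Moreover, this equation determines $\bar w\in D^+$ up to an element of $\Z_p\langle0\rangle$.
\end{lemma}

\begin{proof}
Write $w=\sum_x\lambda_x\langle x\rangle$ with $\lambda_x\in\Lambda_0$, and let $\sigma\in G$. Since $\sigma$ fixes $c(0)$ and $\cU$ has no $T$-torsion, Lemmas \ref{hilbert} and \ref{w} give
\[ (\sigma-1)\Bigl(4y_u-\sum_{x\neq0}\lambda_xy_x\Bigr)=0. \]
Applying $\val$, we find that $\Phi$ kills
\[ (\sigma-1)\Bigl(4u-\sum_{x\neq0}\lambda_x(0)\,c_0(x)\Bigr). \]
This element lies in $\Z_p\otimes(\cO_K^\times/\{\pm1\})$, where $\Phi$ is injective, and so it vanishes. This proves the first claim.

The image of $D^+$ under $c_0$ has rank at least $|G|-1$, because the cyclotomic units have finite index in $\cO_K^\times$. The kernel thus has rank at most one, and it contains $\langle0\rangle$. The coefficient of $[0,1]$ induces a map $D\to\Z_p$ that sends $\langle0\rangle$ to $1$. Hence the kernel is exactly $\Z_p\langle0\rangle$.
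\end{proof}

The next proof uses the description of the sign cohomology of $D$ by Anderson's resolution (cf.~\cite{An}).

\begin{lemma}\label{sign}
The element $\bar w$ belongs to $(1+J)D+\Z_p\langle0\rangle$.
\end{lemma}

\begin{proof}
This is clear if $p$ is odd, so we assume $p=2$.

The symbols $[x,n]$ with $x\neq0$ span a subcomplex $\cL'$ of $\cL$. The quotient $\cK:=\cL/\cL'$ is the Koszul complex of the elements $\gamma_q-1$ for $q\mid m$, with trivial action of $J$.

The symbols with $2x\neq0$ span a subcomplex of $\cL'$ whose terms are free over $\Lambda_0[\langle J\rangle]$. If $m$ is odd, this subcomplex is all of $\cL'$. If $4\mid m$, the quotient is spanned by the symbols $[\frac12,n]$ and is the Koszul complex of $\gamma_2$ and the $\gamma_q-1$ with $q$ odd. It is acyclic because $\gamma_2$ is a unit. In either case the Tate hypercohomology of $\langle J\rangle$ with coefficients in $\cL'$ vanishes, and so
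\[ \widehat H^0(\langle J\rangle,\cD)\cong\widehat H^0(\langle J\rangle,\cK)\cong\bigoplus_{k\text{ even}}H_k(\cK/2\cK). \]

The same argument applies, compatibly, modulo $T$. There the Koszul differential vanishes. Writing $S$ for the set of primes dividing $m$, we obtain an isomorphism
\[ D^+/(1+J)D\cong\bigoplus_{k\text{ even}}{\bigwedge}^k\FF_2^S \]
that is independent of $\phi$ and sends $\langle0\rangle$ to the generator in degree zero.

Let $\omega_k$ be the component of $\bar w$ in degree $k>0$. By Lemma \ref{descent} it is independent of $\phi$ and of all later choices. Since $\bar w$ lifts to $\cD^+$, the element $\omega_k$ lifts to an element $\tilde\omega_k$ of $\bigwedge^k\FF_2[[T]]^S$ with
\[ \sum_{q\in S}(\gamma_q-1)\,\iota_q(\tilde\omega_k)=0, \]
where $\iota_q$ is contraction with the $q$-th coordinate.

Fix $q_0\in S$. As noted in \S\ref{first prime}, we can choose $\phi$ so that $\ord_2\phi(q_0)<\ord_2\phi(q)$ for all other $q\in S$. In $\FF_2[[T]]$ the element $\gamma_q-1$ has $T$-adic order $2^{\ord_2\phi(q)}$. Dividing the displayed equation by $\gamma_{q_0}-1$ and setting $T=0$ therefore gives $\iota_{q_0}(\omega_k)=0$. As $q_0$ is arbitrary and $k>0$, we conclude that $\omega_k=0$.
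\end{proof}

We can now prove Theorem \ref{main}. Let $\overline V_m$ be the image of $V_m$ in $\Omega_m$. By Lemmas \ref{descent} and \ref{sign} there is an element $v=\sum_xv_x\langle x\rangle$ of $D$ with $c_0(v)=2u$ in $\overline\Omega$. In $\Omega_m$ the element $c_0(x)$ is the square of $1-\xi_x$. Hence the element
\[ u-\sum_{x\neq0}v_x\cdot(1-\xi_x) \]
of $\Z_p\otimes\Omega_m$ is Galois invariant.

We claim that the Galois invariants of $\Omega_m$ lie in $\overline V_m$. Suppose that $z$ represents an invariant class. Then $z\bar z$ is totally positive and invariant up to roots of unity, so it is a positive rational number supported on the primes dividing $m$. Each such prime $q$ has the form $y\bar y$ with $y\in V_m$: take $y=\prod_{a=1}^{(q-1)/2}(1-\zeta_q^a)$ if $q$ is odd, and $y=1-\zeta_4$ if $q=2$. We may thus assume that $z\bar z=1$. As $z/\bar z$ is a root of unity, so is $z$, and the claim follows.

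We have shown that $u\in\Z_p\otimes\overline V_m$. This holds for every prime $p$, and $\Omega_m$ is finitely generated, so $u\in V_m$. The remaining inclusions follow from Example \ref{cyc example}. This completes the proof of Theorem \ref{main}. \qed

\subsection{The conjecture of Seo}

For a prime $p$ that does not divide $2[F:\Q]$, Seo's conjecture asserts that the $p$-part of the class group of $F$ is isomorphic to
\[ \mathrm{gr}_p(F):=\bigoplus_{d\geq0}\Z_p\otimes\bigl(\cS_d(F)/\cS_{d+1}(F)\bigr). \]

\begin{corollary}\label{seo}
If $F$ is a real quadratic field and $p$ is odd, then $\mathrm{gr}_p(F)$ is generated by two elements. In particular, Seo's conjecture fails at $p=3$ for infinitely many real quadratic fields.
\end{corollary}

\begin{proof}
Let $m$ be the conductor of $F$ and $\chi$ its character. Write $(\Z/m)^\times=Q\times Q'$, with $Q$ the Sylow $p$-subgroup, and let $e_\chi\in\Z_p[Q']$ be the idempotent of $\chi$.

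Since $\chi$ is primitive, $e_\chi$ kills $1-\xi$ whenever $\xi$ has order less than $m$. The module $e_\chi(\Z_p\otimes V_m)$ is therefore generated over $\Z_p[Q]$ by $e_\chi(1-\zeta_m)$. It is free, because every character that agrees with $\chi$ on $Q'$ is even and primitive. Its $Q$-invariants are thus generated by
\[ \mathrm N_{\Q(\mu_m)/F}(1-\zeta_m)^{1-\sigma}, \]
where $\sigma$ generates $\Gal(F/\Q)$. This unit lies in $\cS_\infty(F)$ by Example \ref{cyc example}.

Theorem \ref{main} now gives $\Z_p\otimes\cS_2(F)=\Z_p\otimes\cS_\infty(F)$. Only the terms with $d\leq1$ contribute to $\mathrm{gr}_p(F)$, and each of them is cyclic.

Finally, Craig \cite{Cr} constructed infinitely many imaginary quadratic fields whose class groups have $3$-rank at least four. By Scholz's reflection theorem, infinitely many real quadratic fields have class groups of $3$-rank at least three.
\end{proof}

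\end{document}
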